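\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large Resonant acoustic meta-materials in a viscous fluid:\\
the critical size and the attainable effective laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an inviscid fluid, an array of small rigid Helmholtz resonators can have a negative effective compressibility. We determine when this remains possible in a viscous fluid. We homogenize the linearized compressible Navier--Stokes equations in dimension $n\in\{2,3\}$, with viscosity $\nu$ and with $\eps$-periodic rigid obstacles whose shape may depend on $\eps$ in any way that respects a uniform Hardy inequality. There is a sharp threshold at $\nu\sim\eps^{2n/(n-1)}$, and we find all attainable effective compressibilities on both sides of it. For larger viscosities, exactly the relaxation laws occur: no shape produces a resonance or a negative compressibility. For smaller viscosities, every passive law compatible with the available volume occurs. The main tool is an estimate for the kinetic energy of a viscous flow in a domain of small volume.
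\end{abstract}

\section{Introduction}

Many sound absorbers consist of cavities that communicate with the surrounding air through narrow channels. Lamacz and Schweizer \cite{LS} proved that an array of such resonators with period $\eps\to0$ behaves like a homogeneous medium with compressibility
\begin{equation}\label{eq:LS}
\Lambda=Q+\frac{V}{1-\omega^2/\omega_*^2}\,.
\end{equation}
Here $\omega$ is the frequency, $\omega_*$ is the resonance frequency, and $Q$ and $V$ are the volume fractions of the exterior air and of the cavities. This coefficient, called permittivity in \cite{LS}, is unbounded and changes sign.

The fluid in \cite{LS} is inviscid, so the medium absorbs nothing. Its channels have width $\eps^2$ for $n=3$ and $\eps^3$ for $n=2$, so a real device would feel viscosity very early. Two questions arise. Which effective media are possible when viscosity is kept? And how small can a resonator be if its shape is chosen in the best way?

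We study these questions for the linearized isentropic Navier--Stokes equations, with sound speed and density equal to one. Let $\Omega_\eps\subset\R^n$ be the complement of an $\eps$-periodic array of rigid obstacles in a bounded region $D$. For the time dependence $e^{st}$, the velocity $v^\eps$ and the pressure $p^\eps$ satisfy
\begin{equation}\label{eq:NS}
\begin{aligned}
sv^\eps-\nu\Delta v^\eps+\nabla p^\eps&=0&&\text{in }\Omega_\eps\,,\\
sp^\eps+\dv v^\eps&=g&&\text{in }\Omega_\eps\,,\\
v^\eps&=0&&\text{on }\partial\Omega_\eps\,.
\end{aligned}
\end{equation}
The source $g$ vanishes in $D$, and a real frequency corresponds to $s=-i\omega$. The limit equation will be
\begin{equation}\label{eq:eff}
-\nabla\cdot(A_*\nabla P)+s^2\Lambda_*P=sg\quad\text{in }\R^n\,,
\end{equation}
with $(A_*,\Lambda_*)=(I,1)$ outside $D$ and $(A_*,\Lambda_*)=(A(s),\Lambda(s))$ in $D$.

A count of scales suggests the answer. A channel of radius $a$ and length $L$, attached to a cavity of volume $\eps^n$, resonates at a frequency of order one if $a^{n-1}\sim\eps^nL$. It fits into the cell, possibly after coiling, if $a^{n-1}L\lesssim\eps^n$. Together these give $a^{n-1}\lesssim\eps^n$. The fluid in the channel oscillates only if $a$ exceeds the boundary layer thickness $\sqrt\nu$. This leads to the number
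\begin{equation}\label{eq:beta}
\beta_\eps:=\frac{\eps^n}{\nu^{(n-1)/2}}\,.
\end{equation}
The count says nothing about other shapes. Shear stress lets one channel drive another, and the pressure obeys no maximum principle for the flux it carries. A cleverly built obstacle might therefore act as a gear, turning a small flux in narrow channels into a large circulation in wide ones. The main work of this article is to show that this does not improve the scaling.

\subsection{Main result}

In each cell, the obstacle lies in a fixed cube. The part of the cell outside that cube has volume fraction $Q$, and its copies, together with the free fluid, form the exterior region $Q_\eps$. A sequence of obstacles is \emph{admissible} if it satisfies Hardy's inequality with a constant independent of $\eps$. This places no restriction on the number, width, length or arrangement of walls, cavities and channels. Precise definitions are in Section~\ref{sec:geo}. The cell coefficients $A_\eps(s)$ and $\Lambda_\eps(s)$, and the classical matrix $A_\eff$, are defined in Section~\ref{sec:cell}.

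\begin{theorem}[Effective equation and attainable laws]\label{thm:main}
Let $n\in\{2,3\}$, let $\eps\to0$ along a sequence, and let $\nu=\nu_\eps>0$ satisfy $\nu_\eps/\eps^2\to0$.
\begin{enumerate}
\item[(i)] Every admissible sequence of obstacles has a subsequence along which $A_\eps\to A$ and $\Lambda_\eps\to\Lambda$ locally uniformly in $\{\re s>0\}$. Along any such subsequence,
\[
\|p^\eps-P\|_{L^2(Q_\eps\cap K)}\to0
\]
for $\re s>0$, for every $g\in L^2(\R^n)$ that vanishes in $D$, and for every compact $K$. Here $P\in H^1(\R^n)$ is the unique solution of \eqref{eq:eff}.
\item[(ii)] If $\beta_\eps\to0$, the possible limits $\Lambda$ are exactly the functions
\begin{equation}\label{eq:relax}
\Lambda(s)=Q+\int_{[0,\infty)}\frac{d\mu(\tau)}{1+\tau s}\,.
\end{equation}
\item[(iii)] If $\beta_\eps\to\infty$, the possible limits $\Lambda$ are exactly the functions
\begin{equation}\label{eq:passive}
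\Lambda(s)=Q+\int_{[0,\infty)}\frac{d\mu(\tau)}{1+\tau^2s^2}\,.
\end{equation}
\end{enumerate}
In (ii) and (iii), $\mu$ runs through all nonnegative measures of mass at most $1-Q$. Each of these laws is attained along the whole sequence, with $A=A_\eff$.
\end{theorem}

In case (ii), every medium satisfies
\[
Q\le\re\Lambda(-i\omega)\le1\,,\qquad 0\le\im\Lambda(-i\omega)\le\tfrac12(1-Q)\qquad\text{for }\omega>0\,.
\]
Thus large and negative compressibilities are impossible, whatever the design. In case (iii), the class \eqref{eq:passive} consists of all passive laws with $Q\le\Lambda(s)\le1$ for $s>0$. It contains \eqref{eq:LS}. It also contains every absorption spectrum $\im\Lambda(-i\omega)\ge0$ with
\[
\frac2\pi\int_0^\infty\im\Lambda(-i\omega)\,\frac{d\omega}{\omega}\le1-Q\,.
\]

The threshold is $\nu\sim\eps^3$ in space and $\nu\sim\eps^4$ in the plane. With the straight channels of \cite{LS}, formula \eqref{eq:LS} requires $\nu\ll\eps^4$ and $\nu\ll\eps^6$, respectively; see Lemma~\ref{lem:channel}. Long coiled channels are therefore better by a power of $\eps$, and no admissible shape improves on their scaling.

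\begin{remark}\rm
System \eqref{eq:NS} is the Laplace transform of the evolution problem with zero initial data. Since $\|p^\eps\|_{L^2}\le\|g\|_{L^2}/\re s$, part (i), Plancherel's theorem and dominated convergence give convergence of the time-dependent pressures in $L^2$ on bounded time intervals. We do not claim (i) on the imaginary axis; real frequencies are treated at the level of the cell in Theorem~\ref{thm:finite}. We do not include heat conduction, and we do not classify the laws when $\beta_\eps$ has a finite positive limit.
\end{remark}

\subsection{Literature}

{\bf Inviscid resonators.} A negative modulus was observed in a row of Helmholtz resonators in \cite{Fang}. The spectrum of one small resonator is analyzed in \cite{S}, the homogenized law \eqref{eq:LS} is proved in \cite{LS}, and resonators along a wall are treated in \cite{DLS}. Bubble dimers lead to a second negative coefficient \cite{Amm}. These analyses contain no viscosity, and hence no lower bound on the size of a resonator.

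{\bf Viscous effects.} For a fixed cell shape, the homogenization of oscillating viscous flow is classical and gives a dynamic permeability \cite{SP,JKD}. Formal expansions yield resonant laws for porous media with inner resonators \cite{Bou} and relaxation laws for double porosity media \cite{OB}. These two papers are the closest predecessors of (iii) and (ii) that we know. Losses in a single resonator are computed by matched asymptotics in \cite{BS}, and simulations show that losses can destroy the behavior predicted for rigid meta-materials \cite{CGS}. All of these works fix a family of shapes. We are not aware of an earlier bound that holds for general shapes, or of the threshold \eqref{eq:beta}.

{\bf Realizability.} Milton and Seppecher \cite{MS} characterized the responses of discrete acoustic networks at one frequency. Causality bounds for absorbers, and graded resonators that approach them, appear in \cite{Yang}. Coiling a channel to save space is a known device \cite{LL}. Our construction combines these ideas with the classical impedance of a narrow tube. Its new point is that it works for all viscosities that are not excluded by (ii).

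{\bf Methods.} The proof of (i) uses oscillating test functions in the manner of Murat and Tartar. The estimate of Section~\ref{sec:kin} gains a small exponent by perturbing an energy identity, as in Meyers' theorem \cite{Mey}. Its weight is a small power of a Cauchy transform, modelled on the weights of Coifman and Rochberg \cite{CR}. Here the transform is taken in the pressure variable and not in space.

\subsection{Geometry}\label{sec:geo}

{\bf Microscopic geometry.} Let $Y=(-\frac12,\frac12)^n$ and $B_Y=(-b,b)^n$ with $0<b<\frac12$. Put $Q_Y=Y\setminus\bar B_Y$ and $Q=|Q_Y|$. An obstacle is a nonempty compact set $\Sigma_Y^\eps\subset\bar B_Y$. The fluid part of the torus $\T_\eps=\R^n/\eps\Z^n$ is $U_\eps=\T_\eps\setminus\eps\Sigma_Y^\eps$.

An open set $U$ satisfies Hardy's inequality with constant $C_H$ if
\begin{equation}\label{eq:hardy}
\int_U\frac{|\varphi|^2}{d^2}\le C_H\int_U|\nabla\varphi|^2\quad\text{for all }\varphi\in H_0^1(U)\,,
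\end{equation}
where $d$ is the distance to the complement of $U$. This condition is invariant under dilations. A sequence of obstacles is admissible if all $U_\eps$ satisfy \eqref{eq:hardy} with the same $C_H$.

By \cite{Lew}, inequality \eqref{eq:hardy} holds if the complement satisfies a uniform capacity density condition. In particular it holds, with $C_H$ depending only on $c_0$, under the following assumption:
\begin{equation}\label{eq:thick}
\parbox{0.8\textwidth}{For $y\in\Sigma_Y^\eps$ and $0<\rho\le1$, the set $\Sigma_Y^\eps\cap B(y,\rho)$ has an orthogonal projection onto some hyperplane with measure at least $c_0\rho^{n-1}$.}
\end{equation}
Walls may thus be arbitrarily thin and arbitrarily close. In the plane, \eqref{eq:thick} holds for every obstacle whose connected components have diameters bounded from below. Our results do not cover dust or fibers whose size vanishes relative to their spacing.

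\smallskip
{\bf Macroscopic geometry.} Let $D\subset\R^n$ be a bounded Lipschitz domain and let $\mathcal K=\{k\in\Z^n:\eps(k+Y)\subset D\}$. We set
\[
\Omega_\eps=\R^n\setminus\bigcup_{k\in\mathcal K}\eps(k+\Sigma_Y^\eps)\,,\qquad
Q_\eps=\R^n\setminus\bigcup_{k\in\mathcal K}\eps(k+\bar B_Y)\,.
\]
Solutions of \eqref{eq:NS} are sought in $H_0^1(\Omega_\eps;\C^n)\times L^2(\Omega_\eps)$ and are extended by zero. For $\re s>0$, elimination of the pressure and the Lax--Milgram lemma give a unique solution, holomorphic in $s$.

\subsection{Cell problems and a bound at finite size}\label{sec:cell}

Write $\av f=\eps^{-n}\int_{U_\eps}f$ and $\|f\|_\eps^2=\av{|f|^2}$. For $\re s\ge0$, $s\ne0$, consider
\begin{equation}\label{eq:cell}
sw-\nu\Delta w+\nabla\pi=F\,,\qquad s\pi+\dv w=\Gamma\,,\qquad w\in H_0^1(U_\eps;\C^n)\,.
\end{equation}
This problem is uniquely solvable, again by the Lax--Milgram lemma; on the imaginary axis one uses \eqref{eq:hardy}. Its energy identity is
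\begin{equation}\label{eq:energy}
s\|w\|_\eps^2+\nu\|\nabla w\|_\eps^2+\bar s\|\pi\|_\eps^2=\av{F\cdot\bar w}+\av{\pi\bar\Gamma}\,.
\end{equation}
Let $\gamma=Q^{-1}{\bf 1}_{\eps Q_Y}$. Let $(w_0,\pi_0)$ be the solution for $(F,\Gamma)=(0,\gamma)$, and $(w_i,\pi_i)$ the solution for $(F,\Gamma)=(e_i,0)$. We define
\begin{equation}\label{eq:coeff}
Z_\eps(s)=\av{\gamma\pi_0}\,,\qquad\Lambda_\eps(s)=\frac1{sZ_\eps(s)}\,,\qquad A_\eps(s)e_i=s\av{w_i}\,.
\end{equation}
Since $s\av{\pi_0}=1$, the number $\Lambda_\eps$ is the mean pressure in the cell divided by the mean exterior pressure. The matrix $A_\eps$ is symmetric. For real $s>0$ and $\xi\in\R^n$, the cell problems are the Euler--Lagrange equations of
\begin{align}
\frac1{\Lambda_\eps(s)}&=\min_w\Big\{\|\gamma-\dv w\|_\eps^2+s^2\|w\|_\eps^2+s\nu\|\nabla w\|_\eps^2\Big\}\,,\label{eq:varL}\\
\xi\cdot A_\eps(s)\xi&=\max_w\Big\{2\xi\cdot\av w-\|w\|_\eps^2-\tfrac\nu s\|\nabla w\|_\eps^2-s^{-2}\|\dv w\|_\eps^2\Big\}\,,\label{eq:varA}
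\end{align}
where $w$ runs through $H_0^1(U_\eps;\R^n)$. The classical matrix is the positive definite matrix given by
\[
\xi\cdot A_\eff\,\xi=\min_{\chi\in H^1_{\rm per}(Q_Y)}\int_{Q_Y}|\xi+\nabla\chi|^2\,.
\]

The obstruction in Theorem~\ref{thm:main}(ii) has a form that involves no limit.

\begin{theorem}[Minimal volume of a resonator]\label{thm:finite}
Let $\nu>0$ and $s\neq0$, and let $\delta=(\nu/|s|)^{1/2}$ be the boundary layer thickness.
\begin{enumerate}
\item[(a)] Let $U\subset\R^n$ be open and satisfy \eqref{eq:hardy}. Suppose that \eqref{eq:NS} in $U$, with $g=0$, has a nontrivial solution for some $s$ with $|\im s|\ge|\re s|$. Then
\[
|U|\ge c\,\delta^{n-1}/|s|\,,\qquad c=c(n,C_H)>0\,.
\]
\item[(b)] Let $U_\eps$ satisfy \eqref{eq:hardy} and let $s=-i\omega$ with $\omega>0$. There is $c=c(n,C_H,Q)>0$ such that $\eps^n\le c\,\delta^{n-1}/\omega$ implies $\re\Lambda_\eps(s)>0$ and $|\Lambda_\eps(s)|\le2$.
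\end{enumerate}
\end{theorem}

In physical terms, the volume of a resonator in space is at least a constant times the wavelength times the square of the boundary layer thickness.

\section{Kinetic energy of viscous flows}\label{sec:kin}

In this section $U$ is an open set of finite measure in $\R^n$, or a proper open subset of $\T_\eps$, and it satisfies \eqref{eq:hardy}. On the torus we have $d<\eps$, so balls of radius $d/2$ are Euclidean balls. Constants depend only on $n$ and $C_H$, and $\|\cdot\|$ is the norm of $L^2(U)$.

We use two equivalent classical facts on a bounded Lipschitz domain $O$, see \cite{Gal}. Ne\v cas' inequality states that $\inf_c\|p-c\|_{L^2(O)}\le C\|\nabla p\|_{H^{-1}(O)}$. Bogovski\u\i's theorem states that every $f\in L^2(O)$ with mean zero is the divergence of some $\varphi\in H_0^1(O;\R^n)$ with $\|\nabla\varphi\|_{L^2}\le C\|f\|_{L^2}$. If $H_0^1$ is normed by the gradient, both constants are invariant under dilations.

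Let $\delta>0$, and let $u\in H_0^1(U;\R^n)$ and $p\in L^2_{\rm loc}(U)$ be real and satisfy
\begin{equation}\label{eq:brink}
u-\delta^2\Delta u+\nabla p=0\quad\text{in }U\,.
\end{equation}
No equation for $\dv u$ is assumed. We discard the components of $U$ on which $u$ vanishes identically, and put
\[
\en=|u|^2+\delta^2|\nabla u|^2\,,\qquad E=E(u)=\int_U\en\,,\qquad r=\min(d,\delta)\,.
\]
The function $r$ is $1$-Lipschitz, and \eqref{eq:hardy} gives
\begin{equation}\label{eq:hardy2}
\delta^2\|\varphi/r\|^2\le\|\varphi\|^2+C_H\delta^2\|\nabla\varphi\|^2\quad\text{for }\varphi\in H_0^1(U)\,.
\end{equation}

To explain the idea, suppose that $u=-\nabla p$ is an inviscid flow. For an open set $\Theta\subset\R$, multiply $\dv u$ by $f(p)$ with $f'={\bf 1}_\Theta$. This gives
\[
\int_{\{p\in\Theta\}}|u|^2\le|\Theta|\,\|\dv u\|_{L^1}\,.
\]
So a small set of pressure values carries little energy. We prove a substitute for this inequality for \eqref{eq:brink}. We then show that the wide parts of a domain of small volume use only a small set of pressure values.

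\subsection{The regularized pressure}

We first smooth the pressure at the scale $r$, and introduce a function $h$ that bounds its local oscillation.

\begin{lemma}\label{lem:reg}
There are locally Lipschitz functions $\tilde p$ and $h>0$ on $U$ such that
\begin{equation}\label{eq:grad}
|\nabla\tilde p|+|\nabla h|\le Ch/r\,,
\end{equation}
and such that $q=p-\tilde p$ satisfies
\begin{equation}\label{eq:schur}
\int_U\zeta^2(h^2+q^2)\le C\delta^2\int_U\zeta^2\en
\end{equation}
for every positive, bounded, locally Lipschitz $\zeta$ with $|\nabla\zeta^2|\le\zeta^2/r$.
\end{lemma}

\begin{proof}
\emph{Step 1. The function $h$.} Let $k(x,y)$ be the infimum of $\int r^{-1}\,d\ell$ over the paths in $U$ from $x$ to $y$. Since $r$ is $1$-Lipschitz,
\[
e^{k(x,y)}\ge1+\frac{|x-y|}{r(y)}\ge\frac{r(x)}{r(y)}\,,
\]
and $k(x,y)\le1$ for $y\in B_x:=B(x,r(x)/2)$. Define
\[
h(x)^2=\delta^2\int_U\en(y)\,r(y)^{-n}e^{-(n+2)k(x,y)}\,dy\,.
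\]
This number is finite and positive. The triangle inequality for $k$ gives $|\nabla h|\le Ch/r$. For $\zeta$ as in the statement we have $\zeta^2(x)\le e^{k(x,y)}\zeta^2(y)$. Moreover,
\[
\int_Ue^{-(n+1)k(x,y)}\,dx\le\int_{\R^n}\big(1+|z|/r(y)\big)^{-n-1}dz=Cr(y)^n\,.
\]
Fubini's theorem now yields the part of \eqref{eq:schur} that concerns $h$.

\smallskip
\emph{Step 2. The function $\tilde p$.} By \eqref{eq:brink} and Ne\v cas' inequality, there is a number $c_x$ with
\[
\|p-c_x\|_{L^2(B_x)}\le C\big(\delta^2\|\nabla u\|_{L^2(B_x)}+r(x)\|u\|_{L^2(B_x)}\big)\le C\,h(x)\,|B_x|^{1/2}.
\]
Let $\tilde p(y)$ be the average of $p$ against a fixed smooth mollifier, scaled to the ball $B(y,r(y)/8)$. For $y\in B(x,r(x)/4)$ this ball lies in $B_x$. The kernel has integral one, and its gradient in $y$ is bounded by $Cr^{-n-1}$. Hence
\[
|\tilde p-c_x|+r(x)|\nabla\tilde p|\le Ch(x)\quad\text{on }B(x,r(x)/4)\,.
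\]
This proves \eqref{eq:grad}. It also shows that the mean of $q^2$ over $B(x,r(x)/4)$ is at most $Ch(x)^2$. We multiply this inequality by $\zeta^2(x)$ and integrate in $x$. Since $r$ and $\zeta$ vary by bounded factors on these balls, we obtain $\int\zeta^2q^2\le C\int\zeta^2h^2$.
\end{proof}

\subsection{The energy carried by a set of pressure values}

For an open set $\Theta\subset\R$ of finite measure, let
\[
U_\Theta=\big\{x\in U:\ \big(\tilde p(x)-h(x),\,\tilde p(x)+h(x)\big)\subset\Theta\big\}\,.
\]

\begin{proposition}\label{prop:levels}
There is $\alpha=\alpha(n,C_H)\in(0,\frac12]$ such that
\[
\int_{U_\Theta}\en\le C\big(|\Theta|\,\|\dv u\|_{L^1}\big)^\alpha E^{1-\alpha}+C\delta^2\|\dv u\|^2\,.
\]
\end{proposition}

\begin{proof}
Let $\eta\in(0,1)$ and $\alpha\in(0,\frac12]$. The constants below depend on neither number. We may assume that $\Theta$ is not empty.

\smallskip
\emph{Step 1. A holomorphic function.} For $\im z>0$ set
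\[
S(z)=\int_\Theta\frac{i\,dt}{z-t}\,,\qquad T=\frac S{1+S}\,,\qquad\Psi=(\eta+T)^\alpha\,.
\]
Then $\re S>0$, $\re T>0$ and $|T|\le\min(1,|\Theta|/\im z)$. In particular $|\Psi|\le2$ and $|\arg\Psi|\le\alpha\pi/2$. The Schwarz--Pick lemma gives $|T'|\le\re T/\im z$. Therefore
\begin{equation}\label{eq:Psi}
|\im\Psi|+(\im z)\,|\Psi'|\le C\alpha\re\Psi\,.
\end{equation}
If $(t-h,t+h)\subset\Theta$, then $\re S(t+ih)\ge\pi/2$. In that case $|T|\ge\frac12$, and hence $\re\Psi(t+ih)\ge\frac12$.

For $|\vartheta|<\pi/2$, concavity of $\log\cos$ gives $\cos(\alpha\vartheta)\ge\cos^\alpha\vartheta$. It follows that $\re\Psi\ge\eta^\alpha$. Also $|\Psi-\eta^\alpha|\le\eta^{\alpha-1}|T|\le\eta^{\alpha-1}|\Theta|/\im z$. By the Herglotz representation theorem, there is a nonnegative measure $m$ on $\R$ with
\begin{equation}\label{eq:herg}
\Psi(z)=\eta^\alpha+\int_\R\frac{i\,dm(t)}{z-t}\,,\qquad m(\R)\le\eta^{\alpha-1}|\Theta|\,.
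\end{equation}

\smallskip
\emph{Step 2. The weight.} From now on $\Psi$ is evaluated at $z=\tilde p(x)+ih(x)$. Define
\[
\zeta^2=\re\Psi\,,\qquad G(x)=\int_\R\arctan\frac{\tilde p(x)-t}{h(x)}\,dm(t)\,,\qquad E_\zeta=\int_U\zeta^2\en\,.
\]
Then $\zeta^2\le2$ on $U$ and $\zeta^2\ge\frac12$ on $U_\Theta$. By \eqref{eq:herg},
\begin{equation}\label{eq:G}
|G|\le2\eta^{\alpha-1}|\Theta|\,,\qquad
\zeta^2\nabla\tilde p=\nabla G+\eta^\alpha\nabla\tilde p+(\im\Psi)\nabla h\,.
\end{equation}
From \eqref{eq:grad} and \eqref{eq:Psi} we obtain
\begin{equation}\label{eq:slow}
|\nabla\zeta^2|\le C\alpha\,\zeta^2/r\,.
\end{equation}
By \eqref{eq:hardy2}, multiplication by $\zeta$ preserves $H_0^1(U)$. We apply \eqref{eq:hardy2} to $\zeta u$. For small $\alpha$, the term with $\nabla\zeta$ can be absorbed, and Lemma~\ref{lem:reg} applies to $\zeta$. Thus
\begin{equation}\label{eq:weighted}
\delta\|\zeta u/r\|\le CE_\zeta^{1/2}\,,\qquad\|\zeta h\|+\|\zeta q\|\le C\delta E_\zeta^{1/2}\,.
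\end{equation}
The same bounds hold with $\zeta$ replaced by $1$.

\smallskip
\emph{Step 3. The weighted energy identity.} Since $q$ and $r\nabla\tilde p$ belong to $L^2(U)$, density and \eqref{eq:hardy2} allow us to test $u-\delta^2\Delta u+\nabla q+\nabla\tilde p=0$ with $\zeta^2u$. This gives
\[
E_\zeta=-\int(\delta^2\nabla u-qI):(u\otimes\nabla\zeta^2)+\int\zeta^2q\dv u-\int\zeta^2\nabla\tilde p\cdot u\,.
\]
By \eqref{eq:slow} and \eqref{eq:weighted}, the first term is at most $C\alpha E_\zeta$ and the second is at most $C\delta E_\zeta^{1/2}\|\dv u\|$.

In the third term we insert \eqref{eq:G}. We may integrate by parts because $G$ and $r\nabla G$ belong to $L^2(U)$. Using \eqref{eq:grad}, \eqref{eq:Psi} and \eqref{eq:weighted}, we find
\begin{align*}
-\int\zeta^2\nabla\tilde p\cdot u&=\int G\dv u-\eta^\alpha\int\nabla\tilde p\cdot u-\int(\im\Psi)\nabla h\cdot u\\
&\le2\eta^{\alpha-1}|\Theta|\,\|\dv u\|_{L^1}+C\eta^\alpha E+C\alpha E_\zeta\,.
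\end{align*}
We fix $\alpha$ so small that the terms $C\alpha E_\zeta$ can be absorbed. Then
\[
\int_{U_\Theta}\en\le2E_\zeta\le C\eta^{\alpha-1}|\Theta|\,\|\dv u\|_{L^1}+C\eta^\alpha E+C\delta^2\|\dv u\|^2\,.
\]
Choose $\eta=|\Theta|\,\|\dv u\|_{L^1}/E$. If this number is at least one, the claim is trivial. If it is zero, let $\eta\to0$ instead.
\end{proof}

\subsection{The kinetic energy estimate}

\begin{proposition}\label{prop:kin}
There is $\sigma=\sigma(n,C_H)\in(0,1)$ with the following property. Let $s\ne0$ with $|\arg s|\le3\pi/4$, and let $\delta^2=\nu/|s|$. If $v\in H_0^1(U;\C^n)$ and $p\in L^2(U)$ satisfy $sv-\nu\Delta v+\nabla p=0$, then
\begin{equation}\label{eq:kin}
\|v\|^2\le C\Big(\frac{|U|}{\delta^{n-1}}\,\|\dv v\|\Big)^{\sigma}\big(\|v\|^2+\delta^2\|\nabla v\|^2\big)^{1-\sigma/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Real solutions of \eqref{eq:brink}.} Let $\theta=|U|\,\delta^{1-n}\|\dv u\|/E^{1/2}$. We must show that $\|u\|^2\le C\theta^\sigma E$, and we may assume $\theta<1$. For $t\in(0,1)$ let $W=\{r>t\delta\}$ be the wide part of $U$. In the narrow part, \eqref{eq:hardy2} gives
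\[
\int_{U\setminus W}|u|^2\le t^2\delta^2\|u/r\|^2\le Ct^2E\,.
\]
Suppose that $W$ is not empty. Let $\Theta$ be the union of the intervals $(\tilde p(x)-h(x),\tilde p(x)+h(x))$ over $x\in W$, so that $W\subset U_\Theta$.

Choose a maximal $(t\delta/4)$-separated family of points $x_j\in W$. By \eqref{eq:grad}, on $B(x_j,t\delta/4)$ the function $h$ is comparable to $h(x_j)$, and $\tilde p$ differs from $\tilde p(x_j)$ by at most $Ch(x_j)$. Hence
\[
|\Theta|\le C\sum_jh(x_j)\le C(t\delta)^{-n}\int_Uh\le Ct^{-n}\delta^{1-n}|U|^{1/2}E^{1/2}\,,
\]
where we used \eqref{eq:schur} with $\zeta=1$. It follows that $|\Theta|\,\|\dv u\|_{L^1}\le Ct^{-n}\theta E$. Since $W$ is not empty, we also have $|U|\ge c(t\delta)^n$, and so $\delta\|\dv u\|\le Ct^{-n}\theta E^{1/2}$. Proposition~\ref{prop:levels} now yields
\[
\|u\|^2\le C\big(t^2+(t^{-n}\theta)^\alpha+(t^{-n}\theta)^2\big)E\,.
\]
We take $t^{n+2}=\theta$, or $t\to0$ if $\theta=0$. This gives the claim with $\sigma=2\alpha/(n+2)$.

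\smallskip
\emph{Step 2. Complex $s$.} Let $u$ minimize $E(u)$ among the fields in $H_0^1(U;\C^n)$ with $\dv u=\dv v$. By de Rham's theorem, the real and imaginary parts of $u$ solve \eqref{eq:brink} with pressures in $L^2_{\rm loc}(U)$. Since $E(u)\le E(v)$, Step 1 bounds $\|u\|^2$ by the right hand side of \eqref{eq:kin}.

The field $w=v-u$ is divergence free. We test the equation for $v$ and the minimality condition for $u$ with $\bar w$, and subtract:
\[
s\|w\|^2+\nu\|\nabla w\|^2=(|s|-s)\int_Uu\cdot\bar w\,.
\]
The left hand side has modulus at least $|s|\,\|w\|^2/\sqrt2$. Hence $\|w\|\le3\|u\|$, and \eqref{eq:kin} follows.
\end{proof}

Inequality \eqref{eq:kin} is homogeneous of degree two in $v$. On $U_\eps$ it therefore holds with the norms $\|\cdot\|_\eps$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(a) We may assume $|U|<\infty$. The velocity $v$ of a nontrivial solution is nonzero, and
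\[
s^2\|v\|^2+s\nu\|\nabla v\|^2+\|\dv v\|^2=0\,.
\]
Since $s$ is not real, this gives $\|\dv v\|=|s|\,\|v\|$ and $\nu\|\nabla v\|^2=-2\re s\,\|v\|^2$. Hence $E(v)\le3\|v\|^2$, and \eqref{eq:kin} reads $1\le C(|U|\,\delta^{1-n}|s|)^\sigma$.

(b) Write $(w,\pi)=(w_0,\pi_0)$. From $s\av\pi=1$ we get $\omega\|\pi\|_\eps\ge1$, and so $\|\gamma\|_\eps\le C\omega\|\pi\|_\eps$. It follows that $\|\dv w\|_\eps\le C\omega\|\pi\|_\eps$ and $|Z_\eps|\le C\omega\|\pi\|_\eps^2$. By \eqref{eq:energy},
\[
Z_\eps=\nu\|\nabla w\|_\eps^2+i\omega\big(\|\pi\|_\eps^2-\|w\|_\eps^2\big)\,,
\]
so $\|w\|_\eps^2+\delta^2\|\nabla w\|_\eps^2\le C\|\pi\|_\eps^2$. Now \eqref{eq:kin} gives
\[
\|w\|_\eps^2\le C(\eps^n\delta^{1-n}\omega)^\sigma\|\pi\|_\eps^2\le\tfrac12\|\pi\|_\eps^2
\]
if $c$ is small. Therefore $\re(1/\Lambda_\eps)=\omega^2(\|\pi\|_\eps^2-\|w\|_\eps^2)\ge\frac12$.
\end{proof}

\section{Proof of the main result}

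From now on $\nu/\eps^2\to0$ and the obstacles are admissible. Constants may depend on $s$, $g$, $b$ and on test functions, but not on $\eps$.

\subsection{The effective coefficients}

Let $\mathcal P$ be the set of holomorphic functions $\Lambda$ on $\{\re s>0\}$ such that $\re(s\Lambda(s))\ge0$ everywhere and $Q\le\Lambda(s)\le1$ for $s>0$. By Montel's theorem, $\mathcal P$ is compact for locally uniform convergence.

\begin{lemma}\label{lem:P}
The set $\mathcal P$ consists exactly of the functions \eqref{eq:passive}, and $\Lambda_\eps\in\mathcal P$. The functions $A_\eps$ form a normal family. Every limit $A$ satisfies $A(s)\ge A_\eff$ for $s>0$, and $A(s)/s$ has positive definite Hermitian part for $\re s>0$.
\end{lemma}

\begin{proof}
The functions \eqref{eq:passive} clearly belong to $\mathcal P$. Conversely, let $\Lambda\in\mathcal P$. The Herglotz representation of $s\Lambda(s)$ reads
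\[
s\Lambda(s)=cs+\int_{[0,\infty)}\frac{s}{s^2+t^2}\,dm(t)\,,\qquad m\ge0\,.
\]
The limits $s\to\infty$ and $s\to0$ give $c\ge Q$ and $c+\int t^{-2}dm\le1$. We obtain \eqref{eq:passive} with $\tau=1/t$ and an atom of mass $c-Q$ at $\tau=0$.

By \eqref{eq:energy}, $\re Z_\eps>0$. The minimum in \eqref{eq:varL} is at most $1/Q$, by the choice $w=0$. It is at least one, since $\av{\gamma-\dv w}=1$. Hence $\Lambda_\eps\in\mathcal P$.

Again by \eqref{eq:energy}, $A_\eps(s)/s$ has nonnegative Hermitian part and norm at most $C/\re s$. In \eqref{eq:varA} take $w=\varphi(x/\eps)$, where $\varphi$ is smooth, periodic, divergence free and vanishes near $\bar B_Y$. The viscous term tends to zero. Such fields are dense in the orthogonal complement of the periodic gradients in $L^2(Q_Y)$, so $A(s)\ge A_\eff$. The last assertion follows from the minimum principle for the harmonic functions $\re(\bar\xi\cdot A(s)\xi/s)$.
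\end{proof}

In particular, \eqref{eq:eff} divided by $s$ is coercive on $H^1(\R^n)$. It has a unique solution, which is holomorphic in $s$.

Fix an open cube $B_Y'$ with $\bar B_Y\subset B_Y'$ and $\bar B_Y'\subset Y$. Fix also a smooth periodic vector field $X$ with $X(y)=y$ on $B_Y'$, and set
\[
\Xi_\eps(x)=x-\eps X(x/\eps)\,.
\]
This map is constant on each cube $\eps(k+B'_Y)$, has bounded gradient, and differs from the identity by $O(\eps)$.

The next lemma says that an obstacle cannot act as a pump: compression creates no mean flux.

\begin{lemma}\label{lem:pump}
For real $s>0$ we have $\av{w_0}\to0$ and $\av{\gamma\pi_i}\to0$ for $i=1,\dots,n$.
\end{lemma}

\begin{proof}
Testing the equations for $w_0$ and $w_i$ against each other gives $\av{\gamma\pi_i}=-e_i\cdot\av{w_0}$. So it suffices to treat $u=w_0$. This field solves \eqref{eq:brink} with $\delta^2=\nu/s$. By \eqref{eq:energy}, the quantities $E$, $\|\dv u\|^2$ and $\|\dv u\|_{L^1}$ are $O(\eps^n)$.

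Let $O=\eps(Y\setminus\bar B_Y')$. Since $\delta/\eps\to0$, we have $r=\delta$ on $O$ for small $\eps$. Lemma~\ref{lem:reg} gives $\|h\|^2\le C\delta^2\eps^n$ and $\|\nabla\tilde p\|_{L^2(O)}^2\le C\eps^n$. By Poincar\'e's inequality there is a number $c$ with
\[
\int_O\big(|\tilde p-c|+h\big)^2\le C\eps^{n+2}\,.
\]
Take $\Theta=(c-\sqrt\eps,c+\sqrt\eps)$. Then $|O\setminus U_\Theta|\le C\eps^{n+1}$ by Chebyshev's inequality, and $\int_{U_\Theta}|u|^2=o(\eps^n)$ by Proposition~\ref{prop:levels}. Hence $\int_O|u|=o(\eps^n)$. This holds trivially if $O$ lies in a discarded component.

Finally, $\nabla\Xi_\eps$ is periodic and vanishes on $\eps B_Y'$, so
\[
\av{u_j}=\av{u\cdot\nabla\Xi_{\eps,j}}-\eps\av{X_j(\cdot/\eps)\dv u}\to0\,.\qedhere
\]
\end{proof}

\subsection{The effective equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The subsequence exists by Lemma~\ref{lem:P}. The functions $s\mapsto p^\eps-P$, restricted to $Q_\eps\cap K$ and extended by zero, are holomorphic with values in $L^2$ and are locally bounded uniformly in $\eps$. By Vitali's theorem it suffices to treat real $s>0$, and we may take $g$ real. We write $(v,p)=(v^\eps,p^\eps)$. The energy identity gives
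\[
\|v\|_{L^2}+\|p\|_{L^2}+\sqrt\nu\,\|\nabla v\|_{L^2}\le C\,.
\]

\emph{Step 1. Compactness of the exterior pressure.} Let $P_\eps$ be the function that equals, on each cell $\eps(k+Y)$, $k\in\Z^n$, the mean of $p$ over $\eps(k+Q_Y)$. Let $O$ be the part of $Q_\eps$ inside the union of two adjacent cells. Up to translation and dilation, $O$ is one of finitely many Lipschitz domains. Ne\v cas' inequality gives
\[
\inf_c\|p-c\|_{L^2(O)}\le C\big(\eps\|v\|_{L^2(O)}+\nu\|\nabla v\|_{L^2(O)}\big)\,.
\]
We square, sum over all such pairs, and use $\sqrt\nu\le\eps$:
\[
\|p-P_\eps\|_{L^2(Q_\eps)}+\sum_i\|P_\eps(\cdot+\eps e_i)-P_\eps\|_{L^2(\R^n)}\le C\eps\,.
\]
Along a further subsequence, $P_\eps\to P$ in $L^2_{\rm loc}$ for some $P\in H^1(\R^n)$, while $v\rightharpoonup J$ and $p\rightharpoonup p_*$ in $L^2(\R^n)$. Then
\begin{equation}\label{eq:mass}
sp_*+\dv J=g\quad\text{in }\R^n\,.
\end{equation}
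Outside $\bar D$ we have $p_*=P$ and $sJ=-\nabla P$. It remains to identify $p_*$ and $J$ in $D$.

\smallskip
\emph{Step 2. A reciprocity relation.} Let $\theta\in C_c^\infty(D)$ and $\theta_\eps=\theta\circ\Xi_\eps$. Then $\theta_\eps\to\theta$ uniformly, and $\nabla\theta_\eps$ is bounded and supported in $Q_\eps$. Let $(w,\pi)$ be one of the $n+1$ cell solutions, extended periodically, with data $(F,\Gamma)$. Test \eqref{eq:NS} with $\theta_\eps w$ and \eqref{eq:cell} with $\theta_\eps v$, and subtract. Using $\dv v=-sp$ in $D$ and $\dv w=\Gamma-s\pi$, we obtain
\begin{equation}\label{eq:recip}
\int\theta_\eps(F\cdot v-\Gamma p)=\int(p\,w-\pi v)\cdot\nabla\theta_\eps+O(\sqrt\nu)\,.
\end{equation}
The remainder collects the two viscous terms that contain $\nabla\theta_\eps$.

By Lemma~\ref{lem:pump} and the convergence of the coefficients, the limits $\hat w=\lim\av w$ and $\hat\pi=\lim\av{\gamma\pi}$ exist. The function $w\cdot\nabla\theta_\eps$ is bounded in $L^2$. It converges weakly to $\hat w\cdot\nabla\theta$, because
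\[
w\cdot\nabla(\theta_\eps-\theta)=\dv\big((\theta_\eps-\theta)w\big)-(\theta_\eps-\theta)\dv w
\]
tends to zero in distributions. On the supports of $\nabla\theta_\eps$ and of $\Gamma$, Step 1 allows us to replace $p$ by $P$.

Ne\v cas' inequality on $\eps Q_Y$ likewise allows us to replace $\pi$ by $\hat\pi$ on the support of $\nabla\theta_\eps$. Moreover, $\int v\cdot\nabla\theta_\eps=s\int\theta_\eps p$. The limit of \eqref{eq:recip} is therefore
\[
\int\theta\big(F\cdot J-\av\Gamma P\big)=\int P\,\hat w\cdot\nabla\theta-s\hat\pi\int\theta p_*\,.
\]

\emph{Step 3. Conclusion.} For $(w_0,\pi_0)$ we have $\av\Gamma=1$, $\hat w=0$ and $s\hat\pi=1/\Lambda$. Hence $p_*=\Lambda P$ in $D$. For $(w_i,\pi_i)$ we have $\hat\pi=0$ and $s\hat w=Ae_i$. Hence $sJ=-A\nabla P$ in $D$. Now \eqref{eq:mass} becomes \eqref{eq:eff}. Since the solution is unique, no further subsequence was needed.
\end{proof}

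\subsection{Restrictions on the effective law}

By Lemma~\ref{lem:P}, every limit $\Lambda$ has the form \eqref{eq:passive}, whatever the viscosity. We now show that it has the form \eqref{eq:relax} if $\beta_\eps\to0$. The reason is that inertia can be removed from the cell problem.

For $s>0$ and $\kappa\in[0,1]$, let
\[
M_\kappa(s)=\min_w\Big\{\|\gamma-\dv w\|_\eps^2+\kappa s^2\|w\|_\eps^2+s\nu\|\nabla w\|_\eps^2\Big\}\,.
\]
Then $M_1=1/\Lambda_\eps$ and $1\le M_\kappa\le1/Q$.

\begin{proposition}\label{prop:inertia}
For all $s>0$ we have
\[
0\le M_1(s)-M_0(s)\le C\big(\beta_\eps s^{(n+1)/2}\big)^\sigma\,,\qquad C=C(n,C_H,Q)\,.
\]
\end{proposition}

\begin{proof}
For $\kappa>0$, the minimizer $w_\kappa$ solves \eqref{eq:brink} with $\delta^2=\nu/(\kappa s)$ and a pressure in $L^2$. From $M_\kappa\le1/Q$ we get
\[
\|\dv w_\kappa\|_\eps\le C\,,\qquad\|w_\kappa\|_\eps^2+\delta^2\|\nabla w_\kappa\|_\eps^2\le\frac C{\kappa s^2}\,.
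\]
We use $w_\kappa$ as a competitor for $M_{2\kappa}$, where $\kappa\le\frac12$. By Proposition~\ref{prop:kin},
\[
M_{2\kappa}-M_\kappa\le\kappa s^2\|w_\kappa\|_\eps^2\le C\big(\eps^n\delta^{1-n}\kappa^{1/2}s\big)^\sigma=C\big(\beta_\eps s^{(n+1)/2}\kappa^{n/2}\big)^\sigma\,.
\]
Sum over $\kappa=2^{-j}$, $j\ge1$, and note that $M_\kappa\to M_0$ as $\kappa\to0$.
\end{proof}

Equip $H_0^1(U_\eps;\R^n)$ with the norm $\sqrt\nu\|\nabla w\|_\eps$, and let $\mathsf D$ be the divergence, regarded as a bounded map into $L^2(U_\eps)$. By the spectral theorem for $\mathsf D\mathsf D^*$, there is a nonnegative measure $m_\eps$ with
\[
M_0(s)=\av{\gamma\;s(s+\mathsf D\mathsf D^*)^{-1}\gamma}=\int_{[0,\infty)}\frac s{s+t}\,dm_\eps(t)\,.
\]
Thus $M_0(s^2)/s=\int s(s^2+t)^{-1}dm_\eps$ has positive real part for $\re s>0$. So the function $s\mapsto1/M_0(s^2)$ belongs to $\mathcal P$.

If $\beta_\eps\to0$, Proposition~\ref{prop:inertia} shows that these functions converge to $\Lambda(s^2)$ for $s>0$. Since $\mathcal P$ is compact, $\Lambda(s^2)$ has the form \eqref{eq:passive}. Replacing $s^2$ by $s$ and $\tau^2$ by $\tau$ gives \eqref{eq:relax}.

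\subsection{Construction of all remaining laws}

To complete the proof of Theorem~\ref{thm:main}, we must realize each law \eqref{eq:relax} when $\beta_\eps\to0$, and each law \eqref{eq:passive} when $\beta_\eps\to\infty$. First let
\[
\mu=\sum_{j=1}^NV_j\delta_{\tau_j}\,,\qquad V_j>0\,,\quad\tau_j>0\,,\quad\sum_jV_j<1-Q\,.
\]
We use the obstacle of Appendix~\ref{sec:app}. It has $N$ cavities of volumes $V_j\eps^n$, each joined to the exterior by a channel of length $L_j$ and radius $a_j$. By Lemma~\ref{lem:channel}, it suffices to arrange $a_j^{n-1}L_j=o(\eps^n)$ and to prescribe the limits of the impedances $V_j\eps^nI_j(s)$.

\smallskip
\emph{Case $\beta_\eps\to\infty$.} Take $L_j$ comparable to $\ell_\eps=\max(\eps,\beta_\eps^{-1/2})$, and define $a_j$ by
\[
b_n\tau_j^2\,a_j^{n-1}=V_j\eps^nL_j\,,
\]
with $b_n$ as in \eqref{eq:imp}. Then $a_j^{n-1}L_j/\eps^n\le C\ell_\eps^2\to0$. Moreover,
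\[
(a_j^2/\nu)^{(n-1)/2}\ge c\,\ell_\eps\beta_\eps\ge c\,\beta_\eps^{1/2}\to\infty\,.
\]
By \eqref{eq:imp}, $V_j\eps^nI_j(s)\to\tau_j^2s^2$.

\smallskip
\emph{Case $\beta_\eps\to0$.} Take $L_j$ comparable to $\eps$, and define $a_j$ by
\[
\tau_j\,a_j^{n+1}=c_nV_j\eps^nL_j\nu\,.
\]
Then $(a_j/\eps)^{n+1}\le C\nu\to0$, and $(a_j^2/\nu)^{(n+1)/2}\le C\eps\beta_\eps\to0$. By \eqref{eq:imp}, $V_j\eps^nI_j(s)\to\tau_js$.

\smallskip
In both cases, Lemma~\ref{lem:channel} gives the desired limit of $\Lambda_\eps$, and $A_\eps\to A_\eff$, for $s>0$. By Vitali's theorem the convergence is locally uniform in $\{\re s>0\}$.

Every nonnegative measure of mass at most $1-Q$ can be approximated by measures of the above form, with locally uniform convergence of the corresponding laws. The Hardy constant in Lemma~\ref{lem:channel} does not depend on the approximating measure. A diagonal sequence is therefore admissible and has the required limit. This proves Theorem~\ref{thm:main}. \qed

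\begin{remark}\rm
The scaling in Theorem~\ref{thm:finite}(b) is optimal also at real frequencies. Let $\beta_\eps\to\infty$, let the obstacles realize \eqref{eq:LS}, and let $\mathcal I$ be an interval of frequencies on which \eqref{eq:LS} is negative. The harmonic functions $\arg Z_\eps$ are bounded by $\pi/2$, and $\re\Lambda_\eps(-i\omega)\ge0$ means $\arg Z_\eps(-i\omega)\ge0$. If this held on all of $\mathcal I$ along a subsequence, Poisson's formula would transfer it to the limit, which is false. So for all small $\eps$ there is $\omega\in\mathcal I$ with $\re\Lambda_\eps(-i\omega)<0$.
\end{remark}

\appendix
\section{Resonators with long channels}\label{sec:app}

Let $V_1,\dots,V_N>0$ with $\sum V_j<1-Q=|B_Y|$. Cut $B_Y$ by hyperplanes orthogonal to $e_2$ into $N$ slabs, the $j$-th of volume larger than $V_j$. Choose an open box $R_j$ of volume $V_j$, compactly contained in the $j$-th slab.

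Let $\eps\le\ell_\eps\le1$ and $\varrho=c(\eps^n/\ell_\eps)^{1/(n-1)}$, with $c>0$ small. Within the $j$-th slab, dilated by $\eps$, we join the upper face of $\eps R_j$ to the face $\{x_1=\eps b\}$ of $\eps B_Y$ by a smooth curve. We require the following:
\begin{itemize}
\item its length $L_j$ is comparable to $\ell_\eps$;
\item its curvature is at most $1/\varrho$, and its tubular neighborhood of radius $\varrho$ is embedded and meets the walls only in the two end discs;
\item its two end pieces, of length $\varrho$, are parallel to $e_1$, and its end points are $\eps$-multiples of fixed interior points of the two faces.
\end{itemize}
Such a curve is obtained by rounding the corners of a serpentine lattice path, with mesh comparable to $\varrho$, in a box of size comparable to $\eps$ above $\eps R_j$.

The channel $K_j$ is the tubular neighborhood of radius $a_j$ of this curve. We assume
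\begin{equation}\label{eq:thin}
a_j^{n-1}L_j=o(\eps^n)\,,\qquad\text{equivalently}\qquad a_j/\varrho\to0\,.
\end{equation}
The obstacle is $\eps\bar B_Y$ with the cavities $\eps R_j$ and the channels, including their open end discs, removed.

For $s>0$, define the impedance of the channel by
\[
I_j(s)=L_j\min\Big\{\int\big(s^2\phi^2+s\nu|\nabla\phi|^2\big):\ \phi\in H_0^1\big(B^{n-1}(0,a_j)\big),\ \int\phi=1\Big\}\,.
\]
The minimizer is radial. Let $b_n$ be the volume of the unit ball in $\R^{n-1}$, and let $c_n$ be the minimum of $\int|\nabla\phi|^2$ in that ball under the same constraints. Scaling gives
\begin{equation}\label{eq:imp}
I_j(s)=(1+o(1))\cdot
\begin{cases}
s^2L_j/(b_na_j^{n-1})&\text{if }\nu/a_j^2\to0\,,\\
c_ns\nu L_j/a_j^{n+1}&\text{if }\nu/a_j^2\to\infty\,.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:channel}
For small $\eps$, these obstacles satisfy \eqref{eq:thick} with $c_0$ depending only on $n$ and $b$. For $s>0$ we have $A_\eps(s)\to A_\eff$ and
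\begin{equation}\label{eq:lumped}
\Lambda_\eps(s)=Q+\sum_{j=1}^N\frac{V_j}{1+V_j\eps^nI_j(s)}+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Thickness.} Consider a ball centered in the solid, with radius at most $\eps b$. Suppose that the concentric ball of half the radius meets one of the hyperplanes that bound the slabs in direction $e_2$. These walls have no openings, so \eqref{eq:thick} holds. Otherwise the smaller ball meets a single slab. There the fluid consists of the exterior of $\eps B_Y$, one convex cavity, and one tube with $a_j\ll\varrho$. The solid then contains either a fixed fraction of the ball, or a piece of a face of $\eps B_Y$ of comparable size. Again \eqref{eq:thick} holds. Larger radii only change the constant.

\smallskip
\emph{Step 2. Lower bound in \eqref{eq:varL}.} Let $w$ be the minimizer, so that $\|\dv w\|_\eps\le C$. Put $\lambda_j=-\eps^{-n}\int_{\eps R_j}\dv w$. By \eqref{eq:thin},
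\[
\int_{K_j}|\dv w|=o(\eps^n)\,.
\]
Hence the flux of $w$ toward the cavity, through any cross section of $K_j$, is $\eps^n(\lambda_j+o(1))$. Also
\[
\eps^{-n}\int_{\eps Q_Y}(\gamma-\dv w)=1-\sum_j\lambda_j+o(1)\,.
\]

In tubular coordinates the volume element is $1+O(a_j/\varrho)$, and the unit tangent of the curve is constant on each cross section. We apply the definition of $I_j$ to the tangential component of $w$ on each section. In the cavities and in the exterior we apply the Cauchy--Schwarz inequality. For each fixed $H>0$ this gives
\[
\frac1{\Lambda_\eps}\ge\frac{(1-\sum_j\lambda_j)^2}Q+\sum_j\Big(\frac1{V_j}+\min(\eps^nI_j,H)\Big)\lambda_j^2-o(1)\,.
\]
We minimize over $\lambda$ and then let $H\to\infty$. This proves ``$\le$'' in \eqref{eq:lumped}.

\smallskip
\emph{Step 3. Upper bound in \eqref{eq:varL}.} We construct a field that carries unit flux through one channel, and drop the index $j$. Write the optimal profile as $a^{1-n}\phi(\cdot/a)$. In the channel, take this profile times the unit tangent. This field is divergence free. Its energy $\int(s^2|w|^2+s\nu|\nabla w|^2)$ is $(1+o(1))I$, since the derivative of the tangent contributes a relative error $O(a/\varrho)$.

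At each end, use coordinates $(x_1,x')$ in which the adjacent fluid lies in $\{x_1>0\}$. Continue the field by
\[
z(x)=l^{1-n}\phi(x'/l)\,\big(1,\ l'x'/l\big)\,,\qquad l(x_1)=(a^2+x_1^2)^{1/2}\,,
\]
with the appropriate sign. This field is divergence free and has the right trace at $x_1=0$. We cut it off smoothly at $x_1\sim c\eps$.

Next we apply Bogovski\u\i's theorem in $\eps R_j$ and in $\eps Q_Y$ to make the divergence constant in each of these sets. The correction has squared $L^2$ norm at most $C\eps^{2-n}\|\phi\|^2_{L^2}$, and its gradient has squared norm at most $C\eps^{-n}\|\phi\|_{L^2}^2$. The total energy outside the channel is therefore at most
\[
Cs^2\|\phi\|_{L^2}^2\int_0^{\eps}l^{1-n}dx_1+Cs\nu\|\nabla\phi\|_{L^2}^2\int_0^\eps l^{-1-n}dx_1\le C\,\frac{a\log(\eps/a)}L\,I=o(I)\,.
\]
Add these fields with weights $\eps^n\lambda_j$, and insert the sum into \eqref{eq:varL}. We obtain
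\[
\frac1{\Lambda_\eps}\le\frac{(1-\sum_j\lambda_j)^2}Q+\sum_j\Big(\frac1{V_j}+(1+o(1))\eps^nI_j\Big)\lambda_j^2\,.
\]
Minimization over $\lambda$ proves ``$\ge$'' in \eqref{eq:lumped}.

\smallskip
\emph{Step 4. The matrix $A_\eps$.} By Lemma~\ref{lem:P}, only an upper bound is needed. Let $\chi$ be a Lipschitz periodic function on $Q_Y$ such that $\xi\cdot y+\chi(y)$ is constant near each of the $N$ outer end points. Such functions are dense in $H^1_{\rm per}(Q_Y)$, since points have zero capacity.

For small $\eps$, extend $\chi$ to each channel and its cavity so that $\xi\cdot y+\chi$ remains constant there. For every $w\in H_0^1(U_\eps;\R^n)$,
\[
\xi\cdot\av w=\av{(\xi+\nabla\chi(\cdot/\eps))\cdot w}+\eps\av{\chi(\cdot/\eps)\dv w}\,.
\]
Inserting this into \eqref{eq:varA} gives
\[
\xi\cdot A_\eps(s)\xi\le\int_{Q_Y}|\xi+\nabla\chi|^2+Cs^2\eps^2\,.
\]
Let $\eps\to0$ and take the infimum over $\chi$.
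\end{proof}

\end{document}
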